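# A short proof of the $\varepsilon^{2/3}$ velocity-jump theorem for an anisotropic aggregation model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evers, Fetecau and Sun proved that the small-inertia regularization of an anisotropic aggregation model resolves a velocity jump in a time of order $\varepsilon^{2/3}$. We give a short proof using only calculus and the continuation theorem for ODEs. The speed $r$ is controlled by a linear equation for $re^{K\theta}$, where $\theta$ is the heading. Both bounds on the jump time come from differentiating one arctangent. The proof allows more initial data and controls the velocity for a time of order one after the jump.

## 1. The theorem and previous work

Write $e(\theta)=(\cos\theta,\sin\theta)$. In the regularized aggregation model of Evers, Fetecau and Ryzhik [2], a particle with position $x\in\mathbb R^2$, heading $\theta\in\mathbb R$ and speed $r>0$ obeys

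$$
\dot x=r\,e(\theta),\qquad \varepsilon\dot\theta=\frac{H(x,\theta)}{r},\qquad \varepsilon\dot r=R(x,\theta)-r. \tag{1}
$$

When $\varepsilon=0$, the heading is a root of $H(x,\cdot)$, and it must jump when that root disappears. Fix a point $x^*$ and angles $\theta^*<\tilde\theta$, and put $f=H(x^*,\cdot)$. We use the hypotheses of Evers, Fetecau and Sun [1].

- **(H1)** $H,R\in C^2(\mathbb R^2\times\mathbb R)$ and $|R|\le\bar R$.
- **(H2)** $f(\theta^*)=f'(\theta^*)=0<f''(\theta^*)$, $\;f(\tilde\theta)=0>f'(\tilde\theta)$, and $f>0$ on $(\theta^*,\tilde\theta)$.
- **(H3)** $r^*:=R(x^*,\theta^*)>0$ and $\tilde r:=R(x^*,\tilde\theta)>0$.
- **(H4)** $\nabla_xH(x^*,\theta^*)\cdot e(\theta^*)>0$.

The quantity in (H4) equals the constant $A^*=\nabla_x(H/r^*)\cdot r^*e(\theta^*)$ of [1]. Note that $R(x^*,\cdot)$ may be negative between $\theta^*$ and $\tilde\theta$, and that (1) is singular at $r=0$.

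**Theorem A** ([1, Theorem 2]). *Assume (H1)–(H4). Let the initial data satisfy*

$$
|x_0-x^*|\le a_1\varepsilon,\qquad |\theta_0-\theta^*|\le a_2\varepsilon,\qquad |r_0-r^*|\le a_3\varepsilon,\qquad 0<r_0\le\bar R .
$$

*There are positive constants $\bar C_1,\bar C_2,c$, independent of $\varepsilon$, such that for all small $\varepsilon>0$ some time $\tau\in[\bar C_1\varepsilon^{2/3},\bar C_2\varepsilon^{2/3}]$ satisfies $|\theta(\tau)-\tilde\theta|\le c\,\varepsilon^{2/3}$.*

In [1] this is stated for an equivalent form of (1) with the extra unknown $\eta=(H(x,\theta)-f(\theta))/r$.

### Previous proofs

The only proof of Theorem A that I know is the one in [1]. It estimates the three terms of the differential equation for $\eta$, and follows $\theta-\theta^*$ through the scales $\varepsilon^{1/3}$, $\varepsilon^{1/6}$ and $1$. It uses four time intervals. The last is treated in two cases according to the sign of $R$, and is subdivided in one of them.

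The exponent $2/3$ for passage through a fold is classical and goes back to Pontryagin and Mishchenko. It has been obtained by asymptotic expansions [3], by blow-up [4, 5], and, for slowly driven scalar equations, by rescaling to a Riccati equation [6, 7]. A derivation of Theorem A from that theory would quote a fold theorem, which contains the main difficulty. It would still have to keep $r$ away from $0$ during the jump and estimate the arrival at $\tilde\theta$. We use no result from these works or from [1].

### What is new

The main contribution is the proof in Section 2, which rests on three observations.

1. For a suitable constant $K$, the weighted speed $re^{K\theta}$ solves an equation of the same form as $r$, but with a positive source. This bounds $r$ from below at the outset, whatever the sign of $R$.
2. Differentiating $H(x(s),\varphi)$ with the angle $\varphi$ frozen produces no factor $1/\varepsilon$. This replaces the whole analysis of $\eta$.
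3. The bounded function $\arctan((\theta-\theta^*)/\varepsilon^{1/3})$ covers all scales from $\varepsilon^{1/3}$ to $1$ at once.

The arctangent comes from the textbook computation of the passage time through a static bottleneck [8, §4.3]. The choice of $K$ is the penalty argument familiar from Finsler's lemma. The mechanism behind the first observation, that $r$ cannot fall far unless $\theta$ advances, is also used in [1] on one of its subintervals.

We obtain the following stronger statement.

**Theorem 1.** *Assume (H1)–(H4), fix $a,b>0$, and write $\delta=\varepsilon^{1/3}$. There are positive constants $T,c,C,C_1,C_2$ such that, for all small $\varepsilon>0$ and all initial data with*

$$
|x_0-x^*|\le a\delta^2,\qquad |\theta_0-\theta^*|\le a\delta,\qquad b\le r_0\le\bar R,
$$

*the following hold.*

*(i) The solution of (1) exists on $[0,T]$, and $c\le r\le\bar R$ there.*

*(ii) $|\theta(t)-\tilde\theta|+|r(t)-\tilde r|\le Ct$ for $C_2\delta^2\le t\le T$.*

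*(iii) $|\theta(t)-\theta^*|\le(a+1)\delta$ for $0\le t\le C_1\delta^2$.*

Theorem A follows from (ii) with $a=1$, $b=r^*/2$ and $\tau=C_2\varepsilon^{2/3}$. By (iii), the *first* time at which $\theta$ comes within $CC_2\varepsilon^{2/3}$ of $\tilde\theta$ also lies in $[C_1\varepsilon^{2/3},C_2\varepsilon^{2/3}]$.

## 2. Proof of Theorem 1

Throughout, $\varepsilon$ is small. The letters $c,C$ denote positive constants that may change from line to line. They do not depend on $\varepsilon$, on $t$, or on the particular initial data.

**Set-up.** By (H2) and Taylor's theorem,

$$
f(\varphi)=h(\varphi)\,(\varphi-\theta^*)^2(\tilde\theta-\varphi),
$$

where $h$ is continuous on $\mathbb R$ and positive on $[\theta^*,\tilde\theta]$.

By (H3), the continuous function $-R(x^*,\cdot)/f$ tends to $-\infty$ at both ends of $(\theta^*,\tilde\theta)$. Fix $K$ larger than its maximum. Then $R+KH>0$ on $\{x^*\}\times[\theta^*,\tilde\theta]$, endpoints included.

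For $0<\rho<\tilde\theta-\theta^*$, put

$$
J=[\theta^*-\rho,\ \theta^*+\rho],\qquad I=[\theta^*-\rho,\ \tilde\theta+\rho].
$$

By continuity and (H4), we can fix first a small $\rho$, and then a small closed ball $B$ centred at $x^*$, so that $h\ge c$ on $I$ and, for all $z\in B$,

$$
H(z,\theta^*\pm\rho)>0>H(z,\tilde\theta+\rho), \tag{2}
$$

$$
R(z,\varphi)+KH(z,\varphi)\ge c\qquad(\varphi\in I), \tag{3}
$$

$$
\nabla_xH(z,\varphi)\cdot e(\psi)\ge c\qquad(\varphi,\psi\in J). \tag{4}
$$

Fix $T>0$ with $\bar RT$ smaller than the radius of $B$. We consider only times $t\le T$.

**Step 1: the speed stays positive.** As long as the solution exists in $\{r>0\}$, the inequality $\varepsilon\dot r\le\bar R-r$ gives $r\le\bar R$. Hence

$$
|x(t)-x^*|\le a\delta^2+\bar Rt, \tag{5}
$$

so $x(t)\in B$. By (2), $\theta$ cannot leave $I$. Put $w=re^{K\theta}$. By (1) and (3),

$$
\varepsilon\dot w=e^{K\theta}(R+KH)-w\ \ge\ c-w .
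$$

Thus $w\ge\min\{w(0),c\}$. Since $r_0\ge b$ and $\theta\in I$, this gives $r\ge c$. The solution therefore stays in a compact subset of $\{r>0\}$, so it exists on $[0,T]$. This proves (i).

**Step 2: departure from $\theta^*$.** Let $t_1$ be the first time at which $\theta=\theta^*+\rho$, or $t_1=T$ if there is none. Then $\theta\in J$ on $[0,t_1]$. Write $u=\theta-\theta^*$.

Fix $t\le t_1$ and freeze $\varphi=\theta(t)$. We have $H(x_0,\varphi)\ge f(\varphi)-C\delta^2\ge c\,u(t)^2-C\delta^2$. So (4) and (i) give

$$
H(x(t),\varphi)=H(x_0,\varphi)+\int_0^t r(s)\,\nabla_xH(x(s),\varphi)\cdot e(\theta(s))\,ds\ \ge\ c\,u(t)^2-C\delta^2+ct .
$$

Hence there is a constant $L$ such that $H(x,\theta)\ge c\,(u^2+\delta^2)$ whenever $L\delta^2\le t\le t_1$.

Now let $\alpha=\arctan(u/\delta)$. Since $\varepsilon=\delta^3$,

$$
\dot\alpha=\frac1{\delta^2}\cdot\frac{H(x,\theta)}{r\,(u^2+\delta^2)} . \tag{6}
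$$

Thus $\dot\alpha\ge c/\delta^2$ whenever $L\delta^2\le t\le t_1$. As $|\alpha|<\pi/2$, it follows that

$$
t_1\le (L+\pi/c)\,\delta^2 .
$$

In particular $t_1<T$, so $\theta(t_1)=\theta^*+\rho$. By (2), $u\ge\rho$ on $[t_1,T]$.

**Step 3: arrival at $\tilde\theta$.** On $[t_1,T]$, the function $y=\theta-\tilde\theta$ satisfies

$$
\varepsilon\dot y=-py+q,\qquad p=\frac{h(\theta)u^2}{r}\ge c,\qquad q=\frac{H(x,\theta)-H(x^*,\theta)}{r}.
$$

By (5) and (i), $|q(t)|\le C(t+\delta^2)$. For $t\ge t_1+\delta^2$, variation of constants gives

$$
|y(t)|\le|y(t_1)|\,e^{-c(t-t_1)/\varepsilon}+\frac1c\max_{[t_1,t]}|q|\ \le\ Ce^{-c/\delta}+C(t+\delta^2)\ \le\ Ct .
$$

The function $r-\tilde r$ satisfies an equation of the same form, with $p=1$ and $q=R(x,\theta)-R(x^*,\tilde\theta)$. By (5) and the bound just proved, $|q(t)|\le Ct$ for $t\ge t_1+\delta^2$. The same estimate, started at $t_1+\delta^2$, gives $|r(t)-\tilde r|\le Ct$ for $t\ge t_1+2\delta^2$. Since $t_1\le C\delta^2$, this proves (ii).

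**Step 4: no early departure.** For $t\le\delta^2$, (5) gives $|H(x,\theta)|\le|f(\theta)|+C\delta^2\le C(u^2+\delta^2)$. By (6) and (i), $|\dot\alpha|\le C/\delta^2$ for these times. Since $|\alpha(0)|\le\arctan a$, we have $|\alpha|\le\arctan(a+1)$ on $[0,C_1\delta^2]$ for a small constant $C_1>0$. This proves (iii). $\qquad\blacksquare$

## 3. A by-product: degenerate roots in one dimension

This section is not needed for Theorem A. The same argument proves the one-dimensional result [1, Theorem 1], whose proof is only sketched there, and improves its exponent when the target root is degenerate.

Let $k,\ell\ge1$ be integers and put $m=2\ell-1$. Consider

$$
\dot x=v,\qquad \varepsilon\dot v=F(x,v),\qquad F\in C^{\max\{2k,m\}}(\mathbb R^2).
$$

As in [1], assume that $F(x^*,\cdot)$ has a zero of order exactly $2k$ at $v^*$, has a zero of order exactly $m$ at $\tilde v>v^*$, and is positive between them. Assume also that $v^*\,\partial_xF(x^*,v^*)>0$.

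**Theorem 2.** *Fix $a>0$ and put $\delta=\varepsilon^{1/(4k-1)}$. Let $|x_0-x^*|\le a\delta^{2k}$ and $|v_0-v^*|\le a\delta$. For all small $\varepsilon$ there is a time $\tau\le C\delta^{2k}$ with $|v(\tau)-\tilde v|\le C\delta^{\mu}$, where*

$$
\mu=2k\quad\text{if }\ell=1,\qquad \mu=\min\Big\{\frac{2k}{2\ell-1},\ \frac{2k-1}{2\ell-2}\Big\}\quad\text{if }\ell>1 .
$$

In [1] the data are within $O(\varepsilon)$ of $(x^*,v^*)$. The exponent there is the same for $\ell=1$, and is the smaller number $(2k-1)/(2\ell-1)$ for $\ell>1$.

*Proof.* Write $F(x^*,\varphi)=h(\varphi)(\varphi-v^*)^{2k}(\tilde v-\varphi)^m$, with $h$ continuous on $\mathbb R$ and positive on $[v^*,\tilde v]$. Choose $\rho,J,I,B$ as in Section 2, with $v$ in place of $\theta$, so that $h\ge c$ on $I$ and

$$
F(z,v^*\pm\rho)>0>F(z,\tilde v+\rho),\qquad \psi\,\partial_xF(z,\varphi)\ge c\qquad(z\in B;\ \varphi,\psi\in J).
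$$

While $(x,v)\in B\times I$, we have $|x-x^*|\le a\delta^{2k}+Ct$, and $v$ cannot reach an endpoint of $I$. So the solution stays in $B\times I$ up to a time $T$ independent of $\varepsilon$.

Put $u=v-v^*$, and let $t_1$ be the first time at which $u=\rho$, or $T$ if there is none. For $t\le t_1$ and $\varphi=v(t)$,

$$
F(x(t),\varphi)=F(x_0,\varphi)+\int_0^t v(s)\,\partial_xF(x(s),\varphi)\,ds\ \ge\ c\,u(t)^{2k}-C\delta^{2k}+ct .
$$

Hence $\varepsilon\dot u\ge c(u^{2k}+\delta^{2k})$ whenever $L\delta^{2k}\le t\le t_1$, for some constant $L$. Therefore

$$
t_1\le L\delta^{2k}+C\varepsilon\int_{\mathbb R}\frac{du}{u^{2k}+\delta^{2k}}\le L\delta^{2k}+C\varepsilon\delta^{1-2k}\le C\delta^{2k}.
$$

So $t_1+\delta^{2k}<T$, and $u\ge\rho$ on $[t_1,T]$.

On $[t_1,t_1+\delta^{2k}]$, the function $y=v-\tilde v$ satisfies $\varepsilon\dot y=-py^m+q$, where $p=h(v)u^{2k}\ge p_0$ and $|q|\le M\delta^{2k}$ for positive constants $p_0,M$. If $p_0|y|^m\le2M\delta^{2k}$ at some time of this interval, take that time as $\tau$.

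Otherwise $\varepsilon\frac{d}{dt}|y|\le-\frac12p_0|y|^m$ on the whole interval, whose length is $\varepsilon\delta^{1-2k}$. Take $\tau$ to be its right endpoint. Integration gives $|y(\tau)|\le C\exp(-c\,\delta^{1-2k})$ if $m=1$, and $|y(\tau)|\le C\delta^{(2k-1)/(m-1)}$ if $m>1$. In every case $|y(\tau)|\le C\delta^\mu$. $\qquad\blacksquare$
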